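\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\sph}{\mathbb S^{n-1}}
\newcommand{\bmoa}{{\rm BMO}_\alpha(\rn)}
\newcommand{\cmoa}{{\rm CMO}_\alpha(\rn)}
\newcommand{\lipa}{Lip_\alpha(\rn)}
\newcommand{\osc}{\mathcal O_\alpha}
\newcommand{\Lp}{L^p(\omega^p)}
\newcommand{\Lq}{L^q(\omega^q)}

\begin{document}

\title[Compact commutators with Lipschitz symbols]
{A short proof of the compactness criterion for commutators with Lipschitz symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,1]$, and let $T_{\Omega,\beta}$ be a singular or fractional
integral with a rough homogeneous kernel. Guo, He, Wu and Yang proved that the
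iterated commutator $(T_{\Omega,\beta})^m_b$ is compact from $L^p(\omega^p)$ to
$L^q(\omega^q)$ exactly when $b\in{\rm CMO}_\alpha(\mathbb R^n)$. We give a short
proof of this theorem in its full range. Both implications come from comparing
the commutator with an operator whose kernel has compact support. Neither the
symbol nor the kernel is smoothed. The proof also determines the essential norm
up to constants, and one further lemma removes the sign condition on $\Omega$ and
allows complex symbols for every $m$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{s1}

Fix $\beta\in[0,n)$ and a function $\Omega$ on $\rn\setminus\{0\}$ that is
homogeneous of degree zero. Put
\[
K(z):=\frac{\Omega(z)}{|z|^{n-\beta}},\qquad
T_{\Omega,\beta}f(x):=\int_{\rn}K(x-y)f(y)\,dy .
\]
If $\beta=0$, the integral is a principal value and $\Omega$ has mean zero on
$\sph$. Commuting $T_{\Omega,\beta}$ with multiplication by $b\in L^1_{loc}(\rn)$
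a total of $m$ times gives the iterated commutator $T:=(T_{\Omega,\beta})^m_b$,
that is,
\begin{equation}\label{e-T}
Tf(x)=\int_{\rn}(b(x)-b(y))^mK(x-y)f(y)\,dy .
\end{equation}

Coifman, Rochberg and Weiss \cite{CRW} related the $L^p$ boundedness of
commutators to ${\rm BMO}(\rn)$, and Uchiyama \cite{U} related their compactness
to ${\rm CMO}(\rn)$. For $p<q$, Janson \cite{J} showed that boundedness from $L^p$
to $L^q$ is governed by a Lipschitz condition on $b$. The matching compactness
theorem, for weights, rough kernels and all orders $m$, is due to Guo, He, Wu and
Yang \cite{GHWY}; see also Nogayama and Sawano \cite{NS}. In \cite{GHWY},
sufficiency is obtained by proving that $C_c^\infty(\rn)$ is dense in the symbol
class, smoothing and truncating the kernel, and checking a weighted
Fr\'echet--Kolmogorov criterion. Necessity is obtained from a refined lower bound,
decay estimates on annuli, and the construction of sequences with separated images.

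Other proofs have since been found for $m=1$ and $\beta=0$. Hyt\"onen, Oikari and
Sinko \cite{HOS} treated Calder\'on--Zygmund kernels, even with two weights. They
use sparse domination, approximate weak factorization and disjointly supported
test sequences. Laukkarinen and Sinko \cite{LS} reached rough kernels by reduction
to \cite{HOS}. Oikari \cite{O} showed that compactness passes between the ranges
$p<q$, $p=q$ and $p>q$ once the density of $C_c^\infty(\rn)$ is known, and
H\"anninen and Oikari \cite{HO} put the argument with test sequences into an
abstract form. The purpose of this note is to prove the whole theorem of
\cite{GHWY} without these tools. We begin with the definitions.

\begin{definition}\label{d-cmo}
Let $\alpha\in(0,1]$. For a cube $Q$ with center $c_Q$ and side length $l_Q$, set
\[
b_Q:=\frac1{|Q|}\int_Qb,\qquad
\osc(b;Q):=\frac1{l_Q^{\alpha}|Q|}\int_Q|b-b_Q| .
\]
We say that $b\in\bmoa$ if $\|b\|_{\bmoa}:=\sup_Q\osc(b;Q)<\infty$. Such a function
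belongs to $\cmoa$ if $\osc(b;Q)$ tends to zero, uniformly, in each of three cases:
$l_Q\to0$; $l_Q\to\infty$; and $Q\cap[-d,d]^n=\emptyset$ with $d\to\infty$.
\end{definition}

Write $Q\to\infty$ for $|c_Q|+l_Q+l_Q^{-1}\to\infty$. A sequence of cubes with this
property has a subsequence of one of the three kinds above, and each of the three
kinds has this property. So the three conditions together say that
\[
\rho(b):=\limsup_{Q\to\infty}\osc(b;Q)=0 .
\]

\begin{definition}
For $1<p<q<\infty$, a weight $\omega$ belongs to $A_{p,q}$ if
\[
[\omega]:=\sup_Q\Big(\frac1{|Q|}\int_Q\omega^q\Big)^{1/q}
\Big(\frac1{|Q|}\int_Q\omega^{-p'}\Big)^{1/p'}<\infty .
\]
\end{definition}

From now on,
\begin{equation}\label{e-exp}
m\in\mathbb Z^+,\quad 0<\alpha\le1,\quad \gamma:=m\alpha+\beta<n,\quad
1<p,q<\infty,\quad \frac1q=\frac1p-\frac\gamma n .
\end{equation}
The standing hypothesis of \cite{GHWY} is the following.
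\begin{itemize}
\item[(H)] $\Omega$ is real-valued and measurable, and on some open subset of $\sph$
it has constant sign and is not almost everywhere zero. If $m\ge2$, then $b$ is
real-valued.
\end{itemize}
The next three statements are Theorems 1.4, 1.7 and 1.8 of \cite{GHWY}. The third
is the main one. We omit the case $\alpha=0$ of the second, which is quoted there
from \cite{U}.

\begin{theorem}\label{t-bdd}
Assume \eqref{e-exp}, {\rm(H)} and $\omega\in A_{p,q}$. If
$\|T\chi_E\|_{\Lq}\le C\|\chi_E\|_{\Lp}$ for all bounded measurable sets $E$, then
$b\in\bmoa$.
\end{theorem}

\begin{theorem}\label{t-dense}
For $\alpha\in(0,1)$, the closure of $C_c^\infty(\rn)$ in $\bmoa$ is $\cmoa$. The
space ${\rm CMO}_1(\rn)$ consists of the constants.
\end{theorem}

\begin{theorem}\label{t-main}
Assume \eqref{e-exp} and {\rm(H)}. Let $1\le r'<p$, $\Omega\in L^r(\sph)$ and
$\omega^{r'}\in A_{p/r',\,q/r'}$. Then the following are equivalent:
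\begin{enumerate}
\item $T$ is compact from $\Lp$ to $\Lq$;
\item $b\in\cmoa$.
\end{enumerate}
\end{theorem}

Our proof gives more. Let $\|T\|_e$ be the distance in operator norm from $T$ to
the compact operators from $\Lp$ to $\Lq$.

\begin{theorem}\label{t-ext}
In the setting of Theorem \ref{t-main}, $\|T\|_e\sim\rho(b)^m$ for all $b\in\bmoa$.
Both this and Theorem \ref{t-main} remain true if {\rm(H)} is replaced by the
assumptions that $\Omega$ is not almost everywhere zero and $b\in L^m_{loc}(\rn)$,
with $\Omega$ and $b$ complex-valued.
\end{theorem}

Apart from textbook analysis, we quote only the classical weighted bound for
fractional integrals, which is also an input in \cite{GHWY}. It is due to
Muckenhoupt and Wheeden \cite{MW} for bounded $\Omega$ and to Ding and Lu \cite{DL}
in general; see also \cite[Theorem 3.4.2]{LDY}.

\medskip\noindent
{\bf Theorem A.} {\it Let $0<\gamma<n$, $1\le r'<p<n/\gamma$ and $1/q=1/p-\gamma/n$.
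If $\Omega\in L^r(\sph)$ and $\omega^{r'}\in A_{p/r',\,q/r'}$, then
$T_{|\Omega|,\gamma}$ is bounded from $\Lp$ to $\Lq$.}
\medskip

The simplifications, and the earlier ideas they rest on, are as follows.
\begin{enumerate}
\item For necessity, we approximate a compact operator by one with a bounded,
compactly supported kernel. Such a kernel contributes nothing to the lower bound
for $\osc(b;Q)$ as $Q\to\infty$. Small, large and distant cubes are thus handled
by one inequality, with no test sequences, decay estimates or doubling of weights.
The lower bound itself is the median argument of Lerner, Ombrosi and
Rivera-R\'ios \cite{LOR}, in the form given in \cite{GHWY,H}. We prove it in full.
\item For sufficiency, we cut the kernel along a compact set outside which
$|b(x)-b(y)|/|x-y|^\alpha$ is small. One piece is small by Theorem A. The other is
compact by the dominated convergence theorem, as for any kernel of Hille--Tamarkin
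type. Splitting the operator into a compact and a small part is also the plan of
\cite{HOS}; here no regularity of $\Omega$ is needed for either part. The estimate
of the quotient is the telescoping argument of Meyers \cite{M}, and the description
of $\cmoa$ by such quotients is due to Mudarra and Oikari \cite{MO}.
\item Theorem \ref{t-dense} is no longer needed for Theorem \ref{t-main}. We obtain
it in a few lines from Mazur's lemma and de Leeuw's embedding \cite{dL} of a
Lipschitz space into a space of continuous functions.
\end{enumerate}

Section \ref{s2} contains the lower bound and the proof of Theorem \ref{t-bdd}.
Section \ref{s3} contains the estimate of the quotient and the proof of Theorem
\ref{t-dense}. The two implications of Theorem \ref{t-main} are proved in Sections
\ref{s4} and \ref{s5}. Section \ref{s6} removes (H). The proof of Theorem
\ref{t-main} uses neither Subsection \ref{s3.2} nor Section \ref{s6}.

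We end with some conventions. Cubes are closed with sides parallel to the axes, and
$AQ$ is the concentric dilate of $Q$ by the factor $A$. Constants implied by
$\lesssim$ and $\sim$ never depend on $b$ or on the cube. The norm $\|U\|$ of an
operator is taken from $\Lp$ to $\Lq$. In the necessity results, \eqref{e-T} is used
only when $f$ is the characteristic function of a bounded set and $x$ lies outside
the closure of that set. For $b\in\lipa$, Theorem A shows that \eqref{e-T} converges
absolutely almost everywhere for all $f\in\Lp$. Hence principal values and the mean
zero condition play no role. Finally, if $s$ is defined by $1/r+1/s+1/p=1$, then the
condition $\omega^{r'}\in A_{p/r',\,q/r'}$ reads
\begin{equation}\label{e-s}
\sup_Q\Big(\frac1{|Q|}\int_Q\omega^q\Big)^{1/q}
\Big(\frac1{|Q|}\int_Q\omega^{-s}\Big)^{1/s}<\infty .
\end{equation}
Since $p'\le s<\infty$, it implies $\omega\in A_{p,q}$.

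\section{Necessity of boundedness of commutators}\label{s2}

The following lower bound serves for both boundedness and compactness.

\begin{proposition}\label{p-low}
Assume {\rm(H)}. There is $A\ge1$ such that, for every cube $Q$, some measurable set
$F\subset AQ$ satisfies
\begin{equation}\label{e-low}
\osc(b;Q)^m\lesssim|Q|^{-1-\gamma/n}\int_Q|T\chi_F| .
\end{equation}
\end{proposition}

\begin{proof}
If $m=1$, the real and imaginary parts of $T\chi_F$ are the commutators with
${\rm Re}\,b$ and ${\rm Im}\,b$ applied to $\chi_F$. So we may assume that $b$ is
real. After a change of sign, $K\ge0$ on an open cone $\Gamma\subset\rn\setminus\{0\}$,
and $G:=\{z\in\Gamma:K(z)>\kappa\}$ has positive measure for some $\kappa>0$. Fix a
density point $z_0\in G$ and then $\delta>0$ such that
\[
W:=z_0+[-\delta,\delta]^n\subset\Gamma,\qquad |W\setminus G|\le\delta^n/4 .
\]
Given $Q$, put
\begin{equation}\label{e-P}
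t:=l_Q/\delta,\qquad P:=Q-tz_0,\qquad A:=1+2|z_0|/\delta .
\end{equation}
Then $P\subset AQ$, and $x-y\in tW$ for $x\in Q$, $y\in P$. In particular $P$ and $Q$
are disjoint. By homogeneity, for each $x\in Q$ we have $K(x-y)\ge0$ on $P$, and
$K(x-y)>\kappa t^{\beta-n}$ for all $y\in P$ outside a set of measure at most $|Q|/4$.

Let $\mu$ be a median of $b$ on $P$, so that both
\[
F_1:=\{y\in P:b(y)\le\mu\}\quad\text{and}\quad F_2:=\{y\in P:b(y)\ge\mu\}
\]
have measure at least $|Q|/2$. For $x\in Q$, take $i=1$ if $b(x)\ge\mu$ and $i=2$
otherwise. For $y\in F_i$, the difference $b(x)-b(y)$ has constant sign and modulus
at least $|b(x)-\mu|$. Therefore
\[
|T\chi_{F_i}(x)|\ge\kappa t^{\beta-n}\frac{|Q|}4\,|b(x)-\mu|^m
\sim l_Q^\beta\,|b(x)-\mu|^m .
\]
By Jensen's inequality,
\[
\osc(b;Q)^m\le\frac{2^m}{l_Q^{m\alpha}|Q|}\int_Q|b-\mu|^m
\lesssim|Q|^{-1-\gamma/n}\sum_{i=1,2}\int_Q|T\chi_{F_i}| ,
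\]
so one of $F_1$, $F_2$ satisfies \eqref{e-low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bdd}]
Let $F\subset AQ$, and let $U$ be any operator with
$\|U\chi_F\|_{\Lq}\le C_U\|\chi_F\|_{\Lp}$. Use H\"older's inequality, together with
$p<q$, $q'<p'$ and $1/p+1/q'=1+\gamma/n$, to get
\begin{equation}\label{e-up}
\int_Q|U\chi_F|\le C_U\|\omega\|_{L^p(AQ)}\|\omega^{-1}\|_{L^{q'}(AQ)}
\le C_U[\omega]\,|AQ|^{1+\gamma/n}.
\end{equation}
With $U=T$, this and \eqref{e-low} give $\osc(b;Q)^m\lesssim C$ for every $Q$.
\end{proof}

\section{Description of $\cmoa$ by difference quotients}\label{s3}

\subsection{A pointwise estimate}\label{s3.1}
On the locally compact space $X:=\{(x,y)\in\rn\times\rn:x\ne y\}$, define
\[
D_b(x,y):=\frac{b(x)-b(y)}{|x-y|^\alpha}.
\]
Thus $b\in\lipa$ means that $D_b$ is bounded. We write $(x,y)\to\infty$ when $(x,y)$
leaves every compact subset of $X$, that is, when $|x|+|x-y|+|x-y|^{-1}\to\infty$.

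\begin{lemma}\label{l-quot}
Let $b\in\bmoa$. After a change on a null set, $b\in\lipa$ and
\[
\limsup_{(x,y)\to\infty}|D_b(x,y)|\lesssim\rho(b).
\]
\end{lemma}

\begin{proof}
Let $x\ne y$ be Lebesgue points of $b$. For $k\ge0$, let $Q_k$ and $P_k$ be the cubes
of side length $2^{2-k}|x-y|$ centered at $x$ and $y$. Along the two chains
\[
Q_0\supset Q_1\supset Q_2\supset\cdots,\qquad Q_0\supset P_1\supset P_2\supset\cdots,
\]
the averages of $b$ tend to $b(x)$ and $b(y)$. Consecutive cubes $R\supset R'$ satisfy
$|b_R-b_{R'}|\le2^nl_R^\alpha\osc(b;R)$. Summing along both chains gives
\begin{equation}\label{e-tel}
|D_b(x,y)|\lesssim\sum_{k\ge0}2^{-k\alpha}\big(\osc(b;Q_k)+\osc(b;P_k)\big).
\end{equation}
The right side is bounded, so $b$ agrees almost everywhere with a function in $\lipa$.
For that function \eqref{e-tel} holds on all of $X$. For each fixed $k$, both
$Q_k\to\infty$ and $P_k\to\infty$ as $(x,y)\to\infty$. Since the series converges
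uniformly, we may take the upper limit term by term.
\end{proof}

\subsection{Proof of Theorem \ref{t-dense}}\label{s3.2}
If $b\in{\rm CMO}_1(\rn)$, then Lemma \ref{l-quot} gives $|b(y)-b(x)|=o(|y-x|)$ as
$y\to x$, for every $x$. Hence $\nabla b\equiv0$ and $b$ is constant. The converse is
trivial.

Now let $\alpha<1$. For $g\in C_c^\infty(\rn)$, the quantity $\osc(g;Q)$ is at most
$C_g\min\{l_Q^{1-\alpha},l_Q^{-\alpha}\}$, and it vanishes if $Q$ misses the support
of $g$. So $g\in\cmoa$. As $\rho$ is a seminorm dominated by $\|\cdot\|_{\bmoa}$, the
closure of $C_c^\infty(\rn)$ lies in $\cmoa$.

Conversely, let $b\in\cmoa$. We may assume that $b$ is continuous and $b(0)=0$. Put
$L:=\|D_b\|_\infty$. Let $g_j$ be the convolution of $b$ with a nonnegative mollifier
supported in $B(0,1/j)$. Then $\|D_{g_j}\|_\infty\le L$, and $|g_j|\le L(3j)^\alpha$
on $B(0,2j)$. Choose $\psi\in C_c^\infty(B(0,2))$ with $0\le\psi\le1$ and $\psi=1$ on
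$B(0,1)$, and set $b_j:=\psi(\cdot/j)g_j\in C_c^\infty(\rn)$. If $y\in B(0,2j)$, then
\[
|D_{b_j}(x,y)|\le|D_{g_j}(x,y)|+|g_j(y)|\,j^{-\alpha}\|D_\psi\|_\infty
\le L\big(1+3^\alpha\|D_\psi\|_\infty\big).
\]
The same bound holds if $x\in B(0,2j)$, and otherwise $D_{b_j}(x,y)=0$.

Thus $D_{b_j}\to D_b$ pointwise and boundedly. By Lemma \ref{l-quot}, all these
functions lie in $C_0(X)$. The dual of $C_0(X)$ consists of finite measures, so the
convergence is weak in $C_0(X)$. By Mazur's lemma, there are finite convex combinations
$h_k\in C_c^\infty(\rn)$ of the $b_j$ such that
$\|b-h_k\|_{\bmoa}\lesssim\|D_b-D_{h_k}\|_\infty\to0$. \qed

\section{Necessity of compactness of commutators}\label{s4}

We use the standard fact that $L^q(\rn)$ has the approximation property, so that every
compact operator into it is a norm limit of finite rank operators
\cite[Section 1.e]{LT}. The same is then true of the isometric space $\Lq$. A finite
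rank operator from $\Lp$ to $\Lq$ has a kernel $\sum_iu_i(x)v_i(y)$ with $u_i\in\Lq$
and $v_i\in L^{p'}(\omega^{-p'})$, and bounded functions with compact support are dense
in both of these spaces. Consequently, every compact operator from $\Lp$ to $\Lq$ is a
norm limit of integral operators with bounded, compactly supported kernels.

\begin{proof}[Proof of $(1)\Longrightarrow(2)$ in Theorem \ref{t-main}]
Suppose first only that $T$ is bounded. Then $b\in\bmoa$ by Theorem \ref{t-bdd}. Let
$S$ be an integral operator whose kernel is bounded in modulus by $M\chi_{B\times B}$,
where $B$ is a ball. Insert $T=(T-S)+S$ in \eqref{e-low} and apply \eqref{e-up} to
$U=T-S$. This gives
\[
\osc(b;Q)^m\lesssim\|T-S\|+M\,\frac{|B\cap AQ|^2}{|Q|^{1+\gamma/n}},
\]
with a constant independent of $S$. The last fraction is at most
\[
\min\big\{A^{2n}|Q|^{1-\gamma/n},\ |B|^2|Q|^{-1-\gamma/n}\big\},
\]
and it is zero when $AQ$ misses $B$. Since $\gamma<n$, it tends to zero as $Q\to\infty$.
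Hence $\rho(b)^m\lesssim\|T-S\|$. Taking the infimum over $S$, we obtain
\begin{equation}\label{e-nec}
\rho(b)^m\lesssim\|T\|_e .
\end{equation}
If $T$ is compact, then $\rho(b)=0$, that is, $b\in\cmoa$.
\end{proof}

\section{Sufficiency of compactness of commutators}\label{s5}

\begin{proof}[Proof of $(2)\Longrightarrow(1)$ in Theorem \ref{t-main}]
Suppose first only that $b\in\bmoa$. The kernel of $T$ is
\[
D_b(x,y)^m\,\frac{\Omega(x-y)}{|x-y|^{n-\gamma}},
\]
so $T$ is bounded by Lemma \ref{l-quot} and Theorem A. Let
$\lambda>\limsup_{(x,y)\to\infty}|D_b(x,y)|$, and choose a compact set $Z\subset X$
outside which $|D_b|\le\lambda$. Let $S$ be the operator whose kernel is that of $T$
multiplied by $\chi_Z$. Then $|(T-S)f|\le\lambda^mT_{|\Omega|,\gamma}|f|$, and Theorem A
gives $\|T-S\|\lesssim\lambda^m$.

We claim that $S$ is compact. As $Z$ is bounded and stays away from the diagonal, the
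kernel of $S$ is at most $M|\Omega(x-y)|\chi_B(x)\chi_B(y)$ in modulus, for some
constant $M$ and some ball $B$ centered at the origin. By H\"older's inequality with the
exponents $r$, $s$, $p$, we have for every $x$
\begin{equation}\label{e-ptw}
|Sf(x)|\le M\,\|\Omega\|_{L^r(2B)}\,\|\omega^{-1}\|_{L^s(B)}\,\|f\|_{\Lp}\,\chi_B(x).
\end{equation}
Here $\Omega\in L^r(2B)$ by polar coordinates, while $\omega^{-1}\in L^s(B)$ and
$\chi_B\in\Lq$ by \eqref{e-s}. Let $f_j\to0$ weakly in $\Lp$. By \eqref{e-ptw}, each
map $f\mapsto Sf(x)$ is a bounded linear functional, so $Sf_j\to0$ pointwise. Also by
\eqref{e-ptw}, all the $Sf_j$ are dominated by one multiple of $\chi_B$. Hence
$\|Sf_j\|_{\Lq}\to0$. Since $\Lp$ is reflexive, $S$ is compact.

It follows that $\|T\|_e\lesssim\lambda^m$, and so, by Lemma \ref{l-quot},
\begin{equation}\label{e-suf}
\|T\|_e\lesssim\rho(b)^m .
\end{equation}
If $b\in\cmoa$, then $\|T\|_e=0$ and $T$ is compact.
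\end{proof}

This completes the proof of Theorem \ref{t-main}.

\section{Kernels that change sign and complex symbols}\label{s6}

The first assertion of Theorem \ref{t-ext} is \eqref{e-nec} together with
\eqref{e-suf}. Hypothesis (H) entered only through Proposition \ref{p-low}, so the
second assertion follows from the next lemma.

The idea of freezing the kernel at a Lebesgue point and absorbing the error is
Hyt\"onen's \cite{H}. Lower bounds for complex symbols and all $m$ were obtained, for
$\beta=0$, by Li and Li \cite{LL}, through an analysis of several cases. We replace
that analysis by the remark that $(b(x)-b(y))^m$ has rank at most $m+1$. The finite
rank of such kernels is also exploited in \cite{S}.

\begin{lemma}
The conclusion of Proposition \ref{p-low} holds for all complex-valued
$b\in L^m_{loc}(\rn)$ and $\Omega\in L^1(\sph)\setminus\{0\}$.
\end{lemma}

\begin{proof}
Take a Lebesgue point $z_0\ne0$ of $K$ with $K(z_0)\ne0$. Multiplying $\Omega$ by a
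constant, we may assume $K(z_0)=1$. Put $\eta:=(8(m+1)3^m)^{-1}$. Choose $\delta>0$ so
that $W:=z_0+[-\delta,\delta]^n$ misses the origin and $\int_W|K-1|\le\eta\delta^n$.
Define $t$, $P$ and $A$ by \eqref{e-P}, and on $Q\times P$ set
\[
h(x,y):=(b(x)-b(y))^m,\qquad k(x,y):=t^{n-\beta}K(x-y).
\]
By homogeneity,
\begin{equation}\label{e-k}
\sup_{x\in Q}\int_P|k(x,y)-1|\,dy\le\eta|Q|,\qquad
\sup_{y\in P}\int_Q|k(x,y)-1|\,dx\le\eta|Q| .
\end{equation}
Let $J:=\|h\|_{L^1(Q\times P)}$, which is finite, and consider the seminorm
\[
N(u):=\sup_{F\subset P}\int_Q\Big|\int_Fu(x,y)\,dy\Big|\,dx\le\|u\|_{L^1(Q\times P)} .
\]

Each $h(\cdot,y)$ lies in the span of $1,b,\dots,b^m$ in $L^1(Q)$. By Auerbach's lemma
\cite[Proposition 1.c.3]{LT}, this span has a basis of at most $m+1$ unit vectors $e_i$
whose coordinate functionals have norm one. By the Hahn--Banach theorem, these
functionals are given by functions $g_i$ with $\|g_i\|_\infty\le1$. Thus
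\[
h(\cdot,y)=\sum_iv_i(y)e_i,\qquad v_i(y):=\int_Qh(x,y)g_i(x)\,dx .
\]
Splitting $P$ by the signs of ${\rm Re}\,v_i$ and of ${\rm Im}\,v_i$ gives
$\int_P|v_i|\le4\sup_{F\subset P}|\int_Fv_i|\le4N(h)$. Hence $J\le4(m+1)N(h)$.

Next, for $x,x'\in Q$ and $y,y'\in P$,
\[
|h(x,y)|\le3^{m-1}\big(|h(x,y')|+|h(x',y')|+|h(x',y)|\big).
\]
Multiply by $|k(x,y)-1|$, integrate in $(x,y)$ and average in $(x',y')$. By \eqref{e-k},
this gives $\|h(k-1)\|_{L^1(Q\times P)}\le3^m\eta J$. Therefore
\[
J\le4(m+1)\big(N(hk)+3^m\eta J\big)=4(m+1)N(hk)+J/2 ,
\]
and so $J\le8(m+1)N(hk)$. Finally, by Jensen's inequality,
\[
\osc(b;Q)^m\le\frac{2^mJ}{l_Q^{m\alpha}|Q|^2}
\lesssim\frac{t^{n-\beta}}{l_Q^{m\alpha}|Q|^2}\sup_{F\subset P}\int_Q|T\chi_F|
\sim|Q|^{-1-\gamma/n}\sup_{F\subset P}\int_Q|T\chi_F| .
\]
The supremum is finite, and any $F$ that attains at least half of it satisfies
\eqref{e-low}.
\end{proof}

\end{document}
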